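# NECESSARY AND SUFFICIENT CONDITIONS FOR ASYMPTOTIC NORMALITY OF EXTREME VALUE ESTIMATORS ON $C[0,1]$

Claude

*Autonomous unpublished manuscript*

For i.i.d. continuous processes in a max-domain of attraction, we characterize when the Hill, moment, location and scale estimators are jointly asymptotically normal on $C[0,1]$, for all numbers $k$ of upper order statistics up to a given order of magnitude. Three conditions are necessary and sufficient: a marginal bias condition, a Gaussian condition on the bivariate tail dependence, and an $e^{o(\sqrt k)}$ bound on the number of different sets of leading observations. We also find the exact range of exponents in the oscillation condition of Einmahl and Lin. An example shows that a Hölder continuous candidate limit does not suffice.

**1. Introduction.** The domain of attraction of a continuous max-stable process was described by de Haan and Lin [2], who in [3] proved uniform consistency of estimators of the extreme value index function and the normalizing functions. Einmahl and Lin [6] obtained asymptotic normality on $C[0,1]$. Besides a second-order condition on the marginals, they require that a high sample path oscillate little on short intervals. Discretely observed processes are treated in [5].

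Einmahl and Segers [7] weakened the oscillation condition for the unweighted tail empirical process. Related sufficient conditions for ordinary and weighted empirical processes of random functions are due to Kuelbs, Kurtz and Zinn [11] and Yang [15]. All these conditions control local suprema of a single path.

The aim of this paper is a necessary and sufficient condition for the conclusion of the main theorem of [6], assuming only the basic setup of that paper. Our model is the theorem of Giné and Zinn [10] and Talagrand [13]: for a fixed distribution, a class of sets is Donsker if and only if it is pre-Gaussian and has $e^{o_P(\sqrt n)}$ traces on a sample of size $n$. Here the distribution changes with the threshold, the thresholds are random, and the estimators involve the whole tail. We also prove that the marginal bias condition is necessary. For converse results on the univariate Hill estimator, see [9].

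We now fix the setup. Let $\xi_1,\xi_2,\ldots$ be i.i.d. random elements of $C[0,1]$, $F_t(x)=P\{\xi_1(t)\le x\}$ and $U_t(v)=F_t^{\leftarrow}(1-1/v)$. As in [6], we assume *throughout* that

$$P\{\inf\nolimits_t\xi_1(t)>0\}=1,\tag{1}$$

$$F_t\text{ is continuous, and strictly increasing on }\{0<F_t<1\},\tag{2}$$

$$\Big(\max_{i\le n}\xi_i(t)-U_t(n)\Big)\Big/a_t(n)\ \text{ converges in distribution on }C[0,1].\tag{3}$$

Here $a_t>0$ is continuous in $t$ and the limit has marginals $\exp(-(1+\gamma(t)x)^{-1/\gamma(t)})$. Put $\gamma^+=\gamma\vee0$, $\gamma^-=\gamma\wedge0$, $\alpha_t=a_t/U_t$ and $\zeta_i(t)=1/(1-F_t(\xi_i(t)))$.

A sequence of integers $k=k(n)$ is *intermediate* if $k\to\infty$ and $k/n\to0$. With $\xi_{1,n}(t)\le\cdots\le\xi_{n,n}(t)$ the order statistics at $t$, let

$$M^{(r)}(t)=\frac1k\sum_{i=0}^{k-1}\big(\log\xi_{n-i,n}(t)-\log\xi_{n-k,n}(t)\big)^r,\qquad r=1,2.$$

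The estimators, which come from [4], are the functions

$$\hat\gamma^+=M^{(1)},\qquad \hat\gamma^-=1-\tfrac12\big(1-(M^{(1)})^2/M^{(2)}\big)^{-1},\qquad\hat\gamma=\hat\gamma^++\hat\gamma^-,$$

$$\hat U=\xi_{n-k,n},\qquad \hat a=\hat U\hat\gamma^+(1-\hat\gamma^-).$$

We write $\|\cdot\|$ for the supremum norm in $t$. The following facts are from [2, 3]; see also [6].

THEOREM 1.1. *The function $\gamma$ is continuous. As $v\to\infty$, uniformly in $t$ and locally uniformly in $x>0$,*

$$\frac{U_t(vx)-U_t(v)}{a_t(v)}\to\frac{x^{\gamma(t)}-1}{\gamma(t)},\qquad\alpha_t(v)\to\gamma^+(t).\tag{4}$$

*There is a measure $\nu$ such that $vP\{\zeta_1/v\in\cdot\}\to\nu$ weakly, as finite measures on $\{f:\sup f\ge c\}$, for every $c>0$. For intermediate $k$ the estimators are uniformly consistent. In particular, $\|(\hat U-U(n/k))/a(n/k)\|\xrightarrow{P}0$.*

Three consequences will be used. First,

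$$\theta:=\sup_{v>0}vP\{\|\zeta_1\|\ge v\}<\infty.$$

Second, $R_v(s,t):=vP\{\zeta_1(s)>v,\zeta_1(t)>v\}$ converges uniformly to a continuous function $R(s,t)$. This follows from the extended continuous mapping theorem, since $\nu\{f:f(t)=1\}=0$. Third,

$$P\{\zeta_{n-k,n}(t)>n/(2k)\text{ for all }t\}\to1.\tag{5}$$

Section 2 contains the results and the examples, and Section 3 the proofs.

**2. Main results.** Asymptotic normality is usually asserted for all $k$ that do not grow too fast. We therefore fix a nondecreasing sequence $\kappa_n\to\infty$ such that $\kappa_n/n$ is nonincreasing, and call an intermediate sequence *admissible* if $k=O(\kappa_n)$. The choice $\kappa_n=n$ admits all intermediate sequences. Whenever $n$ and $k$ are given, $v=n/k$.

We begin with the tail empirical process at a single level, and the corresponding quantile process. Set $A_t(u)=\{i\le n:\zeta_i(t)>u\}$ and

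$$w_{n,k}(t)=\frac{|A_t(v)|-k}{\sqrt k},\qquad q_{n,k}(t)=\sqrt k\Big(\frac{\zeta_{n-k,n}(t)}v-1\Big).$$

Write $\operatorname{osc}_\delta f=\sup_{|s-t|\le\delta}|f(s)-f(t)|$. A sequence of processes $Z_n$ is called *tight* if $\|Z_n\|=O_P(1)$ and $\lim_{\delta\downarrow0}\limsup_nP\{\operatorname{osc}_\delta Z_n>\varepsilon\}=0$ for every $\varepsilon>0$.

Let $G_v$ be a centered Gaussian process with covariance $R_v$, and define

$$\mathcal G_{n,k}(\delta)=\sup\Big\{E\max_{t\in T}G_v(t):\ T\subset[0,1],\ \operatorname{diam}T\le\delta,\ 1\le|T|\le e^{\sqrt k}\Big\}.$$

Let $D_{n,k}$ be the number of different sets with at most $k$ elements that have the form $\{i\le n:\xi_i(t)>y\}$ for some $t\in[0,1]$ and $y\in\mathbb R$. This is a function of the ranks. Our conditions on the dependence structure are

$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathcal G_{n,k}(\delta)=0,\tag{G}$$

$$\log D_{n,k}=o_P(\sqrt k).\tag{S}$$

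THEOREM 2.1. *The following are equivalent.*

(i) (G) *and* (S) *hold for every admissible $k$.*

(ii) *$w_{n,k}$ is tight for every admissible $k$.*

(iii) *$q_{n,k}$ is tight for every admissible $k$.*

Next we describe the limits of the estimators. Write $g=\gamma^-$ and

$$h_t(x)=\frac{x^{g(t)}-1}{g(t)},\qquad\mu_1=\frac1{1-g},\qquad\mu_2=\frac2{(1-g)(1-2g)},$$

where $h_t=\log$ if $g(t)=0$. Let $W$ be centered Gaussian with $EW(s,x)W(t,y)=\nu\{f:f(s)>x,f(t)>y\}$. Put $\mathcal U(t)=W(t,1)$ and

$$\mathcal P(t)=\int_1^\infty W(t,x)\,dh_t(x)-\mu_1(t)\mathcal U(t),\qquad\mathcal Q(t)=\int_1^\infty W(t,x)\,dh_t^2(x)-\mu_2(t)\mathcal U(t),$$

$$\Gamma=\{\gamma^+-2(1-g)^2(1-2g)\}\mathcal P+\tfrac12(1-g)^2(1-2g)^2\mathcal Q,$$

$$\mathcal A=\gamma\,\mathcal U+(3-4g)(1-g)\mathcal P-\tfrac12(1-g)(1-2g)^2\mathcal Q.$$

The conclusion of Theorem 2.3 in [6], written as weak convergence, is

$$\sqrt k\Big(\hat\gamma^+-\gamma^+,\ \hat\gamma-\gamma,\ \frac{\hat U-U(v)}{a(v)},\ \frac{\hat a}{a(v)}-1\Big)\xrightarrow{d}(\gamma^+\mathcal P,\Gamma,\mathcal U,\mathcal A)\quad\text{on }C[0,1]^4.\tag{AN}$$

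Existence of a continuous version of the limit is part of this statement. For the marginals, define

$$H_{t,v}(x)=\frac{\log U_t(vx)-\log U_t(v)}{\alpha_t(v)},\qquad\eta(v)=\sup_t\sup_{x\ge1/2}x^{-1/4}|H_{t,v}(x)-h_t(x)|,$$

and consider the bias condition

$$\sqrt k\,\eta(v)\to0,\qquad\sqrt k\,\|\alpha(v)-\gamma^+\|\to0.\tag{B}$$

The following theorem is our main result.

THEOREM 2.2. (AN) *holds for every admissible $k$ if and only if* (B), (G) *and* (S) *hold for every admissible $k$.*

*Moreover, if* (G) *and* (S) *hold for every admissible $k$, then* (AN) *holds for each admissible $k$ that satisfies* (B).

The necessity statement concerns the whole admissible range, and we make no such claim for one sequence in isolation. Its proof shows that the location estimator alone forces (G) and (S). The sufficiency proof needs no weighted approximation of the tail empirical process.

Condition (G) can often be simplified or omitted.

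COROLLARY 2.3. (a) *Suppose that for every admissible $k$ there is a $C$ such that, uniformly in $s,t$,*

$$1-R_v(s,t)\le C(1-R(s,t))+o(k^{-1/2}).\tag{6}$$

*Then sample continuity of $\mathcal U$ implies* (G), *and may replace it in Theorem* 2.2.

(b) *Suppose that $\log D_{n,k}=O_P(\sqrt k/(\log k)^p)$ for some $p>1$ and every admissible $k$. Then* (G) *and* (S) *hold for every admissible $k$. This is false for $p=1$.*

Every max-stable $\xi_1$ satisfies (6). Indeed, with $F=1-1/v$ we have $1-R_v=v(F-F^{2-R})\le1-R$.

Part (b) applies whenever the paths lie in a finite-dimensional subspace of $C[0,1]$, however irregular its elements are. By (5) only $O_P(k)$ paths contribute to $D_{n,k}$, and half-spaces cut out polynomially many subsets of them.

We now turn to conditions on a single path. For a fixed $v_0$ and intervals $I\subset[0,1]$, let

$$\chi(\delta)=\sup_{v\ge v_0}\ \sup_{|I|\le\delta}vP\{\inf\nolimits_I\zeta_1\le v<\sup\nolimits_I\zeta_1\}.$$

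Also consider the condition that, for some $K,v_0,\delta_0$, all $v\ge v_0$ and all $I=[s,s+\delta]$ with $\delta\le\delta_0$,

$$P\Big\{\sup_{t\in I}\Big|\frac{\zeta_1(t)}{\zeta_1(s)}-1\Big|>K\Big(\log\frac1\delta\Big)^{-p_1}\ \Big|\ \sup_I\zeta_1\ge v\Big\}\le K\Big(\log\frac1\delta\Big)^{-p_2}.\tag{7}$$

Call a process a *counterexample* if it satisfies (1)–(3) and, for every intermediate $k$, (B) holds while (AN) fails.

THEOREM 2.4. *Each of the following implies* (G) *and* (S) *for all intermediate $k$, and hence* (AN) *for each intermediate $k$ satisfying* (B):

(a) $\int_1^\infty\sqrt{\chi(e^{-y^2})}\,dy<\infty$;

(b) (7) *with $p_1>1$ and $p_2>1$;*

(c) *$1-R_v(s,t)\le C|s-t|$ for all $s,t$ and $v\ge v_0$.*

*All three are sharp, in the following sense.*

(a′) *Let $\omega$ be continuous and increasing on $[0,1]$, with $\omega(0)=0$, $\omega(1)=1$ and $\omega(\delta)/\sqrt\delta$ nonincreasing. If $\int_1^\infty\sqrt{\omega(e^{-y^2})}\,dy=\infty$, there is a counterexample with $\chi=O(\omega)$.*

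(b′) *If $p_1\wedge p_2\le1$, there is a counterexample satisfying* (7).

(c′) *There is a counterexample with $1-R_v(s,t)\le C_\sigma|s-t|^\sigma$ for all $v\ge2$ and all $\sigma\in(0,1)$.*

The condition used in [6] is (7) with $p_1=3$ and $p_2\ge2$. The second-order conditions (19)–(21) of [6] imply (B), by (19) and (36) there. So the main theorem of [6] is a special case of Theorem 2.4(b). That (b) gives tightness of the unweighted tail empirical process is due to [7], and (a) uses the same bracketing method. The consequences for the estimators and the converses are what is added here.

EXAMPLES. The following three processes prove (a′)–(c′). Let $Y$ be standard Pareto. Let $V$ be an independent, stationary, continuous process on $\mathbb R$ with $\frac12\le V\le2$ and $EV(t)=1$. Take

$$\xi_1(t)=(YV(t))^{1/2}.$$

Conditions (1) and (2) are clear, and (3) follows from the second example in [6]. Since $P\{YV(t)>u\}=1/u$ for $u\ge2$, we have $\zeta_1(t)=YV(t)$ whenever either side exceeds 2. Thus $U_t(v)=\sqrt v$ for $v\ge2$ and $\gamma\equiv\frac12$. With $a_t=U_t/2$, both errors in (B) vanish for large $v$. For $v\ge v_0=2$,

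$$2(1-R_v(s,t))=E|V(s)-V(t)|,\qquad\chi(\delta)=E\Big(\sup_{[0,\delta]}V-\inf_{[0,\delta]}V\Big).$$

The conditioning in (7) increases the probability of an event determined by $V$ by a factor of at most 2.

We first show that $\xi_1$ is a counterexample if, for an increasing function $\omega$, some $c>0$ and all small $\delta$,

$$E|V(\delta)-V(0)|\ge c\,\omega(\delta),\qquad\text{where }\int_1^\infty\sqrt{\omega(e^{-y^2})}\,dy=\infty.\tag{8}$$

Each of the four limit processes, $Z$ say, is stationary Gaussian with

$$E(Z(s)-Z(t))^2=E\int_0^\infty\{\psi(yV(s))-\psi(yV(t))\}^2y^{-2}\,dy.$$

Here $\psi$ vanishes on $(0,1]$. On $(1,\infty)$, the functions corresponding to $\mathcal U,\mathcal P,\mathcal Q$ are $1$, $\log x-1$ and $\log^2x-2$. So $\psi(1+)$ equals $-\frac12,\frac12,1,-\frac32$ for the four limits, and $|\psi|\ge\frac14$ on some interval $(1,1+\varepsilon]$.

If $V(s)<V(t)$, restrict the integral to $yV(s)\le1<yV(t)\le1+\varepsilon$, and proceed symmetrically otherwise. This gives $E(Z(s)-Z(t))^2\ge c'E|V(s)-V(t)|$. By (8), applied to equally spaced points, the entropy integral of $Z$ diverges.

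A stationary Gaussian process with divergent entropy integral is almost surely unbounded on the rationals of $[0,1]$; this is Fernique's theorem [8] combined with the zero–one law. The finite-dimensional distributions in (AN) converge, by the proof of Theorem 2.2 applied to a finite index set. Hence the supremum norm of *each* of the four components tends to infinity in probability.

Below, $\Theta,\Theta_j$ are uniform on $(0,1)$ and $\Phi,\Phi_j$ are uniform on $(0,2\pi)$, and all variables are independent.

*Example* 1. Let $\omega$ be as in (a′), let $P\{\Lambda>x\}=\omega(1/x)$ for $x\ge1$, and put

$$V(t)=1+\tfrac12\cos(\Lambda\Theta t+\Phi).$$

Then

$$\chi(\delta)\le E(1\wedge\Lambda\delta)\le\delta+\delta\int_1^{1/\delta}\omega(\delta)(x\delta)^{-1/2}dx\le3\omega(\delta),$$

$$E|V(\delta)-V(0)|=\frac2\pi E|\sin(\Lambda\Theta\delta/2)|\ge cP\{\Lambda\delta>1\}=c\,\omega(\delta).$$

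This proves (a′). Note that the paths are real analytic.

Now take $\omega(\delta)=2/\log(e^2/\delta)$. The relative oscillation of $V$ over a length $\delta$ is at most $\sqrt\delta$ unless $\Lambda>\delta^{-1/2}$, an event of probability at most $4/\log(1/\delta)$. So (7) holds with $p_2=1$ and every $p_1$.

*Example* 2. Put

$$V(t)=1+\sum_{j\ge1}2^{-j-1}\cos(e^{2^j}\Theta_jt+\Phi_j).$$

For $|s-t|\le\delta$ and small $\delta$, splitting the sum at $2^j=\frac12\log(1/\delta)$ gives

$$|V(s)-V(t)|\le\sum_j2^{-j}(1\wedge e^{2^j}\delta)\le C/\log(1/\delta).$$

So (7) holds with $p_1=1$ and every $p_2$. The summands are independent and centered. By Jensen's inequality, $E|V(\delta)-V(0)|$ is therefore at least the corresponding quantity for the first summand with $e^{2^j}\delta\ge1$, which is at least $c/\log(1/\delta)$. Thus (8) holds. Together with Example 1 this proves (b′).

*Example* 3. Let $\lambda_1=2$, $\lambda_{j+1}=e^{3\lambda_j}$, $b_j=1/\log(j+2)$ and

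$$\tau_j(t)=\big(1-2e^{\lambda_j}\operatorname{dist}(\lambda_jt+\Theta_j,\mathbb Z)\big)_+,\qquad\tilde V=1+\sup_jb_j\tau_j,\qquad V=\tilde V/E\tilde V(0).$$

We have $P\{\tau_j(t)>0\}=e^{-\lambda_j}$, and for every $\sigma\in(0,1)$,

$$E|V(s)-V(t)|\le\sum_j\big(e^{-\lambda_j}\wedge2\lambda_j|s-t|\big)\le C_\sigma|s-t|^\sigma.$$

So $\mathcal U$ is Hölder continuous of every order below $\frac12$, and (G) holds by Corollary 2.3(a). Nevertheless, for every intermediate $k$,

$$P\big\{\|\hat\gamma^+-\gamma^+\|\ge1/(7\log^2k)\big\}\to1,\tag{9}$$

which proves (c′).

To see this, note that for large $j$ each of $\tau_1,\ldots,\tau_{j-1}$ varies by at most $e^{-j}$ on an interval of length $2/\lambda_j$. Let $m=\lfloor k/\log^2k\rfloor$ and $X_i=Y_i/(vE\tilde V(0))$, and let $\tau_{ij}$ be the copy of $\tau_j$ in the $i$th path. By (5), only the $O_P(k)$ paths with $X_i>\frac14$ matter. For these, $\zeta_i=vX_i\tilde V_i$.

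Select the first $m$ indices $i_1,\ldots,i_m$ for which $1-b_{2m}/3<X_i\le1$ and $\tau_{ij}(0)=0$ for all $j<m$. The number of such indices is binomial with mean at least $kb_{2m}/12\gg m$, so the selection is possible with probability tending to one.

Starting from $t_0=0$, let $t_r$ be the first point at or after $t_{r-1}$ where $\tau_{i_r,m+r-1}=1$. Put $t^*=t_m$. Then $t^*-t_r\le2/\lambda_{m+r}$ for $0\le r\le m$. Hence, for large $n$, every selected path satisfies

$$\zeta_i(t^*)/v\ge(1-b_{2m}/3)\big(1+b_{2m}(1-e^{-m})\big)\ge1+b_{2m}/2.$$

For unselected $i$ and $j\ge m$, the phases $\Theta_{ij}$ played no role in the selection or in the construction of $t^*$. Also, $k\sum_{j\ge m}e^{-\lambda_j}\to0$. So with probability tending to one, among the paths that matter, all $\tau_{ij}$ with $j\ge m$ vanish at 0, and those of unselected paths vanish at $t^*$. Between $0$ and $t^*$, $\log\zeta_i$ then changes by at most $e^{-m}$ for unselected paths, and by at most $b_m+e^{-m}$ for selected ones. The average of the $k$ largest $\log\zeta_i$ therefore changes by $o_P(m/k)$.

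At $t=0$, at least $k-m/2-O_P(\sqrt k)$ paths exceed $v(1+m/(2k))$, and none of them is selected. Adding the $m$ selected paths gives $\zeta_{n-k,n}(t^*)>v(1+m/(3k))$, whereas $\zeta_{n-k,n}(0)=v(1+O_P(k^{-1/2}))$. It follows that

$$\hat\gamma^+(0)-\hat\gamma^+(t^*)\ge(1+o_P(1))\,m/(6k).$$

Since $\hat\gamma^+(0)=\frac12+O_P(k^{-1/2})$, we obtain (9).

**3. Proofs.** We work on a complete probability space. The suprema and counts below are then measurable, being defined through projections of Borel sets. The constant $C$ may change from line to line.

It is convenient to call a sequence of pairs $(n,k)$ admissible if $k\to\infty$, $n/k\to\infty$ and $k=O(\kappa_n)$. We allow real $k$, except where order statistics are involved. By passing to subsequences, any of our limit statements that holds for all admissible $k(n)$ holds for all admissible pairs of integers. Since $\kappa_m\ge\kappa_n(1\wedge m/n)$, admissibility of $(n,k)$ implies that

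$$(m,l)\text{ is admissible if }l\to\infty,\quad l=O(k),\quad l/m=O(k/n).\tag{10}$$

Let $\Delta_{n,k}$ be the number of different sets $A_t(v)$, $t\in[0,1]$. Put $\rho_v^2=2(1-R_v)$, so that $E|A_s(v)\triangle A_t(v)|=k\rho_v^2(s,t)$. We write $\operatorname{osc}_{T,\delta}$ for $\operatorname{osc}_\delta$ restricted to $s,t\in T$. The $\varepsilon_i$ are random signs and the $N_i$ are standard normal variables, independent of each other and of the data.

Besides symmetrization, the Efron–Stein inequality and Dudley's entropy bound (see [1, 14]), we use four facts.

(F1) Let $X,Y$ be centered Gaussian vectors of length $M$ with $E(X_i-X_j)^2\le E(Y_i-Y_j)^2+e$ for all $i,j$. Then $E\max X_i\le E\max Y_i+\sqrt{e\log M}$. This is the Sudakov–Fernique inequality after adding independent $N(0,e/2)$ variables to $Y$.

(F2) For any random variables, $E\max_jZ_j\le\max_jEZ_j+(\sum_j\operatorname{Var}Z_j)^{1/2}$. The variance of the maximum of a Gaussian vector is at most the largest variance of a coordinate.

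(F3) A family of subsets of a finite set shatters at least as many sets as it has members (Pajor [12]). A set is *shattered* if each of its subsets is its intersection with a member of the family.

(F4) The variable $Z=\log_2\Delta_{n,k}$ satisfies $\log Ee^{\lambda Z}\le(e^\lambda-1)EZ$ for all real $\lambda$ ([1], Theorems 6.12 and 6.14). Taking $\lambda=\log2$ and $\lambda=-1$ gives $\log E\Delta_{n,k}\le EZ$ and $EZ\le2(\operatorname{med}Z+1)$.

LEMMA 3.1. *Statements* (ii) *and* (iii) *of Theorem* 2.1 *are equivalent. They imply $\|q_{n,k}-w_{n,k}\|\xrightarrow{P}0$, and tightness of $w_{n,k}$ also for real admissible $k$.*

PROOF. If the difference of two tight sequences tends to 0 in probability at each $t$, it does so uniformly. If $l/k\to1$, then $w_{n,l}(t)-w_{n,k}(t)\to0$ in $L^2$. Under (ii), the claim for real $k$ therefore follows by enclosing $A_t(n/k)$ between $A_t(n/\lfloor k\rfloor)$ and $A_t(n/\lceil k\rceil)$.

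For integer $j$ and real $l$,

$$q_{n,j}(t)>\sqrt j\,(j-l)/l\iff w_{n,l}(t)>(j-l)/\sqrt l.\tag{11}$$

Assume (ii) and take $j=k$, $l=k-z\sqrt k$. Both thresholds in (11) tend to $z$, and $\|w_{n,l}-w_{n,k}\|\xrightarrow{P}0$. Let $z$ run through a fine finite grid of a long interval. Since $\|w_{n,k}\|=O_P(1)$, we obtain $\|q_{n,k}-w_{n,k}\|\xrightarrow{P}0$, and hence (iii).

For one fixed $t$ this argument needs no assumption. So $q_{n,j}(t)-q_{n,k}(t)\xrightarrow{P}0$ for $j=\lfloor k+z\sqrt k\rfloor$, and under (iii) the convergence is uniform. Now (11) with $l=k$ and the same grid argument give (ii). $\square$

LEMMA 3.2. *Assume* (ii) *and let $(n,k)$ be admissible. Then $\lim_{\delta\downarrow0}\limsup_nE\operatorname{osc}_\delta w_{n,k}=0$. There is a $C$ such that, for large $n$, $E\|w_{m,l}\|\le C$ whenever $m\le n$ and $0<l\le m/v$.*

PROOF. Replacing $\zeta_i$ by the zero function changes $\|w_{m,l}\|$ by at most $l^{-1/2}1\{\|\zeta_i\|>m/l\}$. By the Efron–Stein inequality, $\operatorname{Var}\|w_{m,l}\|\le\theta$. Along an admissible sequence, tightness thus implies that these norms are bounded in $L^2$. The first claim follows by uniform integrability.

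Suppose the second claim fails along pairs $(m,l)$. The trivial bound $E\|w_{m,l}\|\le(\theta+1)\sqrt l$ forces $l\to\infty$. The pairs are then admissible by (10), a contradiction. $\square$

The next lemma is a standard symmetrization argument; compare [10].

LEMMA 3.3. *Consider a measurably parametrized class of sets of paths, each containing at most $\ell$ of $\zeta_1,\ldots,\zeta_n$ in expectation. Let $K$ be its number of traces on the sample and $J$ the size of the largest trace. Then $EJ\le2\ell+8E\log K$.*

PROOF. By symmetrization, the sub-Gaussian maximal inequality and the Cauchy–Schwarz inequality,

$$EJ\le\ell+2E\sqrt{2J\log K}\le\ell+2\sqrt{2\,EJ\,E\log K}\le\ell+\tfrac12EJ+4E\log K.\qquad\square$$

LEMMA 3.4. *Let $(n,k)$ be admissible.*

(a) *With probability tending to one, $\Delta_{n,k}\le D_{n,\lceil2\theta k\rceil}$.*

(b) *For integer $k$, $\log D_{n,k}=O_P(\log k+\max_{1\le j\le2k}E\log\Delta_{n,j})$.*

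(c) *If $\phi_n\to\infty$ and $\log\Delta_{n,k}=o_P(\phi_n)$, then for large $n$ every subset of $[0,1]$ whose distinct points satisfy $\rho_v^2>3\phi_n/k$ has at most $e^{\phi_n}$ elements.*

PROOF. (a) The number of $i$ with $\|\zeta_i\|>v$ is binomial with mean at most $\theta k$.

(b) Put $K=1+\sum_{j=1}^{2k}\Delta_{n,j}$. By Jensen's inequality and (F4),

$$E\log K\le\log(2k+1)+\max_{j\le2k}E\log_2\Delta_{n,j}.$$

The sets $A_t(n/j)\setminus A_t(n/(j-1))$, $1\le j\le2k$, where $A_t(\infty)=\emptyset$, have expected size 1. There are at most $K^2$ of them, so by Lemma 3.3 their maximal size $J$ satisfies $EJ\le2+16E\log K$. On the event in (5), each set counted by $D_{n,k}$ lies between $A_t(n/(j-1))$ and $A_t(n/j)$ for some $t$ and $j\le2k$. Hence $D_{n,k}\le K^22^J$ on that event.

(c) Otherwise, take $\lfloor e^{\phi_n}\rfloor$ such points. For any two of them,

$$P\{A_s(v)=A_t(v)\}=(1-\rho_v^2(s,t)/v)^n\le e^{-3\phi_n}.$$

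By the union bound, the corresponding sets are all different with probability tending to one. This contradicts the assumption. $\square$

By (a), (b) and (F4), condition (S) holds for every admissible $k$ if and only if

$$E\log\Delta_{n,k}=o(\sqrt k)\quad\text{for all admissible pairs.}\tag{12}$$

In applying (b) we use (10) when $j\to\infty$, and $E\log\Delta_{n,j}\le\theta j$ when $j$ is bounded.

LEMMA 3.5. *Let $B(t)=k^{-1/2}\sum_{i\in A_t(v)}N_i$ and let $T$ be finite. Then*

$$E\operatorname{osc}_{T,\delta}B\le\sqrt2\,E\operatorname{osc}_{T,\delta}G_v+8k^{-1/2}\log|T|,$$

*and the same holds with $B$ and $G_v$ interchanged.*

PROOF. Both oscillations are maxima of at most $|T|^2$ increments. For two such increments, the squared $L^2$ distance for $B$, given the data, is $S/k$, where $S$ is a sum of i.i.d. variables in $[0,4]$. For $G_v$ it is $ES/k$. By convexity of the exponential,

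$$Ee^{(S-2ES)/4}\le1,\qquad Ee^{(ES-2S)/8}\le1.$$

Over the at most $|T|^4$ sums $S$, one of which is zero, we get

$$E\max(S-2ES)\le16\log|T|,\qquad E\max(ES-2S)\le32\log|T|.$$

Apply (F1) conditionally on the data, and then Jensen's inequality. $\square$

PROOF OF THEOREM 2.1. In view of Lemma 3.1, it remains to show that (i) and (ii) are equivalent.

*Step* 1: (i) *implies* (ii). Following [10], we discretize at $\rho_v$-distance of order $k^{-1/4}$.

Let $|T|\le e^{\sqrt k}$ and $\delta\le\delta_0$. Take $\lceil1/\delta_0\rceil$ intervals of length $2\delta_0$ such that any two points of $[0,1]$ within distance $\delta$ lie in one of them. As $E\max(G_v(s),G_v(t))=\rho_v(s,t)/\sqrt{2\pi}$, (F2) gives

$$E\operatorname{osc}_{T,\delta}G_v\le2\mathcal G_{n,k}(2\delta_0)+(2\pi\lceil1/\delta_0\rceil)^{1/2}\mathcal G_{n,k}(\delta).\tag{13}$$

By (G), this bound vanishes if we let $n\to\infty$, $\delta\downarrow0$ and $\delta_0\downarrow0$, in that order.

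Fix $\delta>0$ and $\varepsilon\in(0,\frac12)$. Split $[0,1]$ into $\lceil1/\delta\rceil$ equal intervals. In each, choose a maximal set whose distinct points satisfy $\rho_v^2>3\varepsilon/\sqrt k$, and let $T$ be the union of these sets. By (12) and Lemma 3.4(c), $|T|\le e^{2\varepsilon\sqrt k}$ for large $n$. Every $t$ has a neighbor $\pi t\in T$ with $|t-\pi t|\le\delta$ and $\rho_v^2(t,\pi t)\le3\varepsilon/\sqrt k$.

Apply Lemma 3.3 to all sets $A_s(v)\triangle A_t(v)$ with $\rho_v^2(s,t)\le3\varepsilon/\sqrt k$. The expected supremum of $|w_{n,k}(s)-w_{n,k}(t)|$ over these pairs is at most

$$6\varepsilon+16k^{-1/2}E\log\Delta_{n,k}=6\varepsilon+o(1).$$

Symmetrization gives $E\operatorname{osc}_{T,3\delta}w_{n,k}\le\sqrt{2\pi}\,E\operatorname{osc}_{T,3\delta}B$. So by Lemma 3.5, with an absolute constant $C$,

$$E\operatorname{osc}_\delta w_{n,k}\le C\varepsilon+CE\operatorname{osc}_{T,3\delta}G_v+o(1).$$

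Together with (13) and $Ew_{n,k}^2(t)\le1$, this proves tightness.

*Step* 2: (ii) *implies* (G). Put $L_m(t)=\sum_{i\le m}\varepsilon_i1\{\zeta_i(t)>v\}$. Increments in $t$ of these indicators have mean zero, so

$$E\operatorname{osc}_\delta L_m\le2\sqrt{m/v}\ E\operatorname{osc}_\delta w_{m,m/v}.\tag{14}$$

The left side is nondecreasing in $m$. By Lemma 3.2 it is at most $C\sqrt{m/v}$ for $m\le n$.

As in the usual multiplier inequality, represent $N_i$ as $\varepsilon_i\int_0^\infty1\{|N_i|>y\}dy$ and condition on the $|N_i|$. This gives

$$E\operatorname{osc}_\delta B\le\int_0^\infty\min\Big(2E\operatorname{osc}_\delta w_{n,k},\ C\sqrt{P\{|N_1|>y\}}\Big)dy.$$

Hence $\lim_{\delta\downarrow0}\limsup_nE\operatorname{osc}_\delta B=0$ for every admissible sequence.

For a fixed integer $M$, apply this and Lemma 3.5 to $(M^2n,M^2k)$, which is admissible and has the same $v$. We obtain $\lim_{\delta\downarrow0}\limsup_n\mathcal G_{n,k}(\delta)\le8/M$, and (G) follows.

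*Step* 3: (ii) *implies* (12). For $m\le n$, let $s_m$ be the number of subsets of $\{1,\ldots,m\}$ shattered by the sets $A_t(v)$. Let $d_m$ be the largest size of such a subset. Clearly $Ed_m\le\theta m/v$.

Condition on the data and let $A$ be a shattered set of size $d_m$. Split $[0,1]$ into $M$ equal intervals $I$ and put

$$Z_I=\sup_{t\in I}\sum_{i\in A\cap A_t(v)}\varepsilon_i.$$

Shattering gives $E_\varepsilon\max_IZ_I=d_m/2$. Jensen's inequality gives $E_\varepsilon Z_I\le E_\varepsilon\operatorname{osc}_{1/M}L_m$, and the Efron–Stein inequality gives $\operatorname{Var}_\varepsilon Z_I\le d_m$. From (F2), (14) and $\sqrt{Md_m}\le M+d_m/4$, we get

$$Ed_m\le8\sqrt{m/v}\ E\operatorname{osc}_{1/M}w_{m,m/v}+4M.$$

By (10) and Lemma 3.2, $Ed_m=o(\sqrt{m/v})$ along every sequence with $m\le n$ and $m/v\to\infty$. Thus for each $\varepsilon>0$ there is an $l_0$ such that, for large $n$, $Ed_m\le\varepsilon\sqrt{m/v}$ whenever $l_0v\le m\le n$.

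Let $s_m^{(i)}$ count the shattered subsets of $\{1,\ldots,m\}$ that omit $i$. It has the law of $s_{m-1}$. Subsets of shattered sets are shattered, so $s_m\le2s_m^{(i)}$. Also, $\sum_i(s_m-s_m^{(i)})$ is the sum of the sizes of the shattered sets. Consequently,

$$\sum_{i=1}^m\log\frac{s_m}{s_m^{(i)}}\le2\sum_{i=1}^m\frac{s_m-s_m^{(i)}}{s_m}\le2d_m.$$

So $E\log s_m-E\log s_{m-1}\le2Ed_m/m$. Summing over $m$ and using $s_0=1$ and (F3), we find

$$E\log\Delta_{n,k}\le E\log s_n\le2\theta l_0+4\varepsilon\sqrt k.$$

This proves (12). $\square$

PROOF OF THEOREM 2.2. We often omit $t$, and write $H=H_{t,v}$, $\alpha=\alpha_t(v)$, $w=w_{n,k}$ and $X_i=\zeta_i/v$. Remainders are uniform in $t$ unless stated otherwise.

*Step* 1: *first-order bounds.* By (4), $H\to h$ uniformly in $t$ and locally uniformly in $x$. Hence

$$\frac{\alpha_t(2v)}{\alpha_t(v)}=\frac{H_{t,v}(4)-H_{t,v}(2)}{H_{t,2v}(2)}\to2^{g(t)}\le1.$$

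Summing over dyadic intervals gives $H(x)\le Cx^{1/8}$ for $x\ge1$ and large $v$. Therefore $\eta(v)\to0$, and $|H^r-h^r|\le C\eta(v)x^{3/8}$ for $x\ge1$, $r=1,2$. Define

$$e_r=k^{-1/2}\sum_{i:X_i>1}\big(H^r(X_i)-h^r(X_i)\big).$$

As $P\{\|X_1\|>x\}\le\theta/(vx)$, we obtain

$$\|e_r\|=O_P(\sqrt k\,\eta(v)),\qquad\sup_t\operatorname{Var}e_r(t)\le C\eta^2(v)\to0.\tag{15}$$

*Step* 2: *an expansion.* In this step assume Theorem 2.1(ii), and that uniformly in $t$ and locally uniformly in $z$,

$$\sqrt k\,H(1+z/\sqrt k)\to z.\tag{16}$$

Since $\mu_r=\int_1^\infty x^{-1}dh^r(x)$, we have

$$Z_r:=\sqrt k\Big(\frac1k\sum_{i:X_i>1}h^r(X_i)-\mu_r\Big)=\int_1^\infty x^{-1/2}w_{n,k/x}\,dh^r(x).$$

The density $f_t(x)$ of $dh_t^r(x)$ is continuous in $t$ and at most $2(1+\log x)/x$. By Lemma 3.2, $E\|w_{n,k/x}\|\le C$ for all $x\ge1$, and so

$$E\operatorname{osc}_\delta Z_r\le\int_1^\infty x^{-1/2}\big(\|f(x)\|\,E\operatorname{osc}_\delta w_{n,k/x}+C\operatorname{osc}_\delta f(x)\big)dx.$$

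Lemma 3.2 and dominated convergence now show that $Z_r$ is tight.

The finite-dimensional distributions of $(w,Z_1,Z_2)$ converge by Lyapunov's theorem. Here the covariances converge by Theorem 1.1 and the bound $vP\{X_1(s)>x,X_1(t)>y\}\le(xy)^{-1/2}$. With $P_n=Z_1-\mu_1w$ and $Q_n=Z_2-\mu_2w$, we conclude that

$$(w,P_n,Q_n)\xrightarrow{d}(\mathcal U,\mathcal P,\mathcal Q)\tag{17}$$

in the supremum norm, with a continuous limit.

Let $c=H(\zeta_{n-k,n}/v)$. By Lemma 3.1 and (16), $\sqrt k\,c=w+o_P(1)$. Put $y_i=(\log\xi_i-\log U(v))/\alpha$, which equals $H(X_i)$ when $X_i\ge\frac12$. Then

$$M^{(r)}/\alpha^r=\frac1k\sum_{i=1}^n(y_i-c)_+^r.$$

The difference between $(y_i-c)_+$ and $(y_i)_+-c1\{y_i>0\}$ is at most $|c|$, and is nonzero for at most $\sqrt k|w|$ indices. Moreover,

$$|(y-c)_+^2-y_+^2+2cy_+|\le c^21\{y>c\wedge0\},$$

and $k^{-1}\sum(y_i)_+=\mu_1+o_P(1)$ by (15). Using $\mu_1-1=g\mu_1$ and $\mu_2-2\mu_1=2g\mu_2$, we obtain

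$$\begin{aligned}\sqrt k\,(M^{(1)}/\alpha-\mu_1)&=P_n+g\mu_1w+e_1+o_P(1),\\ \sqrt k\,(M^{(2)}/\alpha^2-\mu_2)&=Q_n+2g\mu_2w+e_2+o_P(1).\end{aligned}\tag{18}$$

*Step* 3: *sufficiency.* Let (G) and (S) hold for all admissible sequences, and let (B) hold for the given $k$. Then (16) holds, and $\|e_r\|=o_P(1)$ by (15). Since $\gamma^+g=0$ and $\gamma^+\mu_1=\gamma^+$, (18) gives

$$\sqrt k(\hat\gamma^+-\gamma^+)=\gamma^+P_n+o_P(1).$$

A Taylor expansion, in which the terms with $w$ cancel, gives

$$\sqrt k(\hat\gamma^--g)=-2(1-g)^2(1-2g)P_n+\tfrac12(1-g)^2(1-2g)^2Q_n+o_P(1).$$

Next, $\sqrt k(\hat U-U(v))/a(v)=\sqrt k(e^{\alpha c}-1)/\alpha=w+o_P(1)$. Finally,

$$\frac{\hat a}{a(v)}=\frac{\hat U}{U(v)}\,\frac{M^{(1)}}\alpha\,(1-\hat\gamma^-),\tag{19}$$

so that

$$\sqrt k\Big(\frac{\hat a}{a(v)}-1\Big)=\gamma w+(1-g)P_n-\frac{\sqrt k(\hat\gamma^--g)}{1-g}+o_P(1).$$

Now (AN) follows from (17).

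*Step* 4: *necessity of* (G) *and* (S). From now on assume (AN) for all admissible $k$. Its third component is $\varphi_{n,t}(q_{n,k}(t))$, where

$$\varphi_{n,t}(z)=\sqrt k\,\{U_t(v(1+z/\sqrt k))-U_t(v)\}/a_t(v)$$

is strictly increasing in $z$. For any convergent sequence $t_n$, both $q_{n,k}(t_n)$ and $\varphi_{n,t_n}(q_{n,k}(t_n))$ are asymptotically standard normal. Comparing distribution functions gives $\varphi_{n,t_n}(z)\to z$.

So $\varphi_{n,t}(z)\to z$ uniformly in $t$ and, by monotonicity, locally uniformly in $z$. This yields (16). It also shows that $\|q_{n,k}\|=O_P(1)$, and then that $q_{n,k}$ differs from the third component by $o_P(1)$. Thus Theorem 2.1(iii) holds. This gives (G) and (S), and makes (18) available.

*Step* 5: *necessity of* (B). Put

$$m_r(u)=\int_1^\infty(\log U_t(ux)-\log U_t(u))^rx^{-2}dx,$$

so that $Ee_r=\sqrt k(m_r(v)/\alpha^r-\mu_r)$. Evaluate (18) along a convergent sequence $t_n$. By (AN), (19) and the identity

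$$M^{(2)}=2(M^{(1)})^2(1-\hat\gamma^-)/(1-2\hat\gamma^-),$$

the left sides have centered normal limits. By (15) and (17), so do the right sides after subtracting $Ee_r$. Therefore $Ee_r\to0$. The same argument applies to

$$\sqrt k(\hat\gamma^+-\gamma^+)=\alpha\sqrt k(M^{(1)}/\alpha-\mu_1)+\mu_1\sqrt k(\alpha-\gamma^+).$$

As $t_n$ was arbitrary, we have proved the second half of (B), together with

$$m_r(v)/\alpha^r=\mu_r+o(k^{-1/2}),\qquad r=1,2,\tag{20}$$

uniformly in $t$, for all admissible pairs of integers.

It remains to recover $H$ from these moments. Let $I_r(y)=E(\log\xi_1(t)-y)_+^r$. At $y=\log U_t(u)$ we have

$$m_r(u)=uI_r(y),\qquad I_1'(y)=-1/u,\qquad I_2'(y)=-2I_1(y).\tag{21}$$

Take any $u=u_n\ge v/2$ and put $u'=\lfloor ku\rfloor/k$. The pairs $(\lfloor ku\rfloor,k)$ are admissible by (10), so (16) and (20) hold at $u'$. Since $u/u'=1+o(k^{-1/2})$, (16) gives $\log U_t(u)-\log U_t(u')=o(\alpha_t(u')/\sqrt k)$. By (21), $m_r(u)/m_r(u')=1+o(k^{-1/2})$. Hence there is a sequence $\varepsilon=o(k^{-1/2})$ such that, uniformly in $t$ and $u\ge v/2$,

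$$p(u):=\frac{m_2(u)}{2m_1^2(u)}=\frac{1-g}{1-2g}+O(\varepsilon),\qquad\frac{m_1(v)}\alpha=\mu_1+O(\varepsilon).$$

Use $\tau=\log\{I_1(\log U_t(v))/I_1(y)\}$ as the variable. By (21), $dy/d\tau=m_1$, and the function $pm_1=I_2/(2I_1)$ has derivative $p-1$ with respect to $y$. So

$$\frac d{d\tau}\log(pm_1)=1-\frac1p=g\mu_1+O(\varepsilon).$$

Integration gives

$$m_1(u)/\alpha=\mu_1\exp\{g\mu_1\tau+O(\varepsilon(1+|\tau|))\}.$$

For $x=u/v=e^\tau m_1(u)/m_1(v)$ we get $\log x=\mu_1\tau+O(\varepsilon(1+|\tau|))$. In particular, for $x\ge\frac12$, $\tau$ is bounded below and $|\tau|\le C(1+|\log x|)$. Since $g\le0$,

$$H(x)=\int_0^\tau\frac{m_1}\alpha\,d\tau'=h(e^{\mu_1\tau})+O\big(\varepsilon(1+|\tau|)^2e^{C\varepsilon|\tau|}\big)=h(x)+O(\varepsilon x^{1/4}),$$

uniformly in $t$ and $x\ge\frac12$. This is the first half of (B). $\square$

PROOF OF COROLLARY 2.3. (a) By (6) and (F1), $\mathcal G_{n,k}(\delta)\le\sqrt C\,E\operatorname{osc}_\delta\mathcal U+o(1)$. So continuity of $\mathcal U$ implies (G). Conversely, it is part of (AN).

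(b) Only (G) needs proof. After decreasing $p$ slightly, the hypothesis holds with $o_P$. Put $\phi(l)=\sqrt l/(\log l)^p$ and apply Lemma 3.4(a) and (c) to the pairs $(m,m/v)$, $m\le n$, using (10). We find an $l_0$ such that, for large $n$ and all $l=m/v\in[l_0,k]$, a set whose distinct points satisfy $\rho_v^2>3\phi(l)/l$ has at most $e^{\phi(l)}$ elements.

The logarithm of the $\varepsilon$-packing number of $([0,1],\rho_v)$ is therefore at most $C\varepsilon^{-2}(\log(1/\varepsilon))^{-2p}$ for $(3\phi(k)/k)^{1/2}\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ fixed. For smaller $\varepsilon$ we use $|T|\le e^{\sqrt k}$.

Let $\sigma_v(\delta)=\sup_{|s-t|\le\delta}\rho_v(s,t)$. Since $R_v\to R$ uniformly and $R$ is continuous, $\lim_{\delta\downarrow0}\limsup_v\sigma_v(\delta)=0$. For small $\delta$ and large $n$, Dudley's bound gives

$$\mathcal G_{n,k}(\delta)\le C(\log k)^{-p/2}+C\int_0^{\sigma_v(\delta)}\frac{d\varepsilon}{\varepsilon(\log(1/\varepsilon))^p},$$

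which proves (G).

For $p=1$, take Example 1 with $\omega(\delta)\asymp1/\{\log(1/\delta)(\log\log(1/\delta))^2\}$ as $\delta\downarrow0$. The integral in (8) diverges, so this is a counterexample. Split $[0,1]$ into $M$ equal intervals, and let $J$ be the largest number of paths crossing the level $n/j$ in one interval. Then $\Delta_{n,j}\le M2^J$, and Lemma 3.3 gives

$$E\log\Delta_{n,j}\le2j\chi(1/M)+9\log M.$$

With $\log M\sim\sqrt k/\log k$, Lemma 3.4(b) yields $\log D_{n,k}=O_P(\sqrt k/\log k)$. So (B) and (S) hold, and by Theorem 2.2 it is (G) that fails. $\square$

PROOF OF THEOREM 2.4. Statements (a′)–(c′) were proved in the Examples.

(a) The summands $k^{-1/2}1\{\zeta_i(t)>v\}$ of $w_{n,k}$ are bounded by $k^{-1/2}$. On an interval of length at most $\delta$, their expected squared oscillations add up to at most $\chi(\delta)$.

Let $y(\varepsilon)$ be the least positive integer $y$ with $\chi(e^{-y^2})\le\varepsilon^2$, and partition $[0,1]$ into $N(\varepsilon)=\lceil e^{y(\varepsilon)^2}\rceil$ equal intervals. These partitions do not depend on $n$, on each interval the sum just mentioned is at most $\varepsilon^2$, and

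$$\int_0^1\sqrt{\log N(\varepsilon)}\,d\varepsilon\le C+C\sum_{y\ge1}\sqrt{\chi(e^{-y^2})}<\infty.$$

These are the hypotheses of the bracketing central limit theorem ([14], Theorem 2.11.9, in the form stated as Theorem 3.2 in [6]). So $w_{n,k}$ converges weakly to a version of $\mathcal U$ that is uniformly continuous for its standard deviation semimetric. As $R$ is continuous, this version is continuous on $[0,1]$. Hence Theorem 2.1(ii) holds with $\kappa_n=n$.

(b) Suppose that $\zeta_1$ crosses $v$ on $[s,s+\delta]$, and that its relative oscillation there is at most $x<1$. Then $v/(1+x)\le\zeta_1(s)\le v/(1-x)$, an event of probability at most $2x/v$. Thus (7) gives, for small $\delta$,

$$\chi(\delta)\le2K(\log(1/\delta))^{-p_1}+\theta K(\log(1/\delta))^{-p_2},$$

and (a) applies.

(c) If $\inf_I\zeta_1<u<\sup_I\zeta_1$, then on every sufficiently fine grid of $I$ there are two adjacent points at exactly one of which $\zeta_1$ exceeds $u$. For each grid and $u\ge v_0$, this event has probability at most $2C|I|/u$. Refine the grid and then let $u\downarrow v$. Fatou's lemma gives $\chi(\delta)\le2C\delta$, and (a) applies. $\square$
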